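\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title{Uniform Values in Games with a Taste for Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players play a finite zero-sum stochastic game whose stage payoff depends continuously on the frequencies of past states and actions. In period $t$ these frequencies reflect about $t^\beta$ periods, where $0<\beta\le1$. We show that all such games have a uniform value if and only if $\beta$ is irrational. If payoffs are averaged in logarithmic time, then all such games have a uniform value for every $\beta$. This includes the classical model $\beta=1$, in which all past periods count equally. For a single decision maker, we show that stationary strategies are optimal for all basic payoffs and externalities if and only if the effect of the past has a potential.
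\end{abstract}

\noindent\textbf{Keywords:}\quad Stochastic games; frequency-dependent payoffs; uniform value; habit formation

\section{Introduction}

Scheherazade\footnote{The narrator of ``One Thousand and One Nights''.} could not afford to bore her audience. A story like those the king had heard lately was worth little, one bad evening could end matters for good, and she did not know for how many nights she would have to go on. In this paper we ask whether a player in her position has a single plan that is nearly optimal for all long horizons.

We consider a zero-sum stochastic game with finitely many states and actions. The stage payoff is an arbitrary continuous function of the current outcome and of the frequencies of past outcomes. This covers fatigue, addiction, learning by doing, and accumulated externalities. The transitions are arbitrary as well, so some states may be absorbing. When payoffs do not depend on frequencies, Mertens and Neyman (1981) proved that the game has a uniform value: each player has a strategy that is nearly optimal in all sufficiently long games.

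Our main result determines for which lengths of memory their theorem survives. Suppose that in period $t$ the frequencies reflect roughly the last $t^\beta$ periods. If $\beta$ is irrational, every game has a uniform value. For every rational $\beta\in(0,1]$, some game has none. The classical model of frequency-dependent payoffs is the rational case $\beta=1$. The failure can always be repaired by giving period $t$ the weight $1/t$: for this evaluation every game has a uniform value, whatever $\beta$. In the classical model, this \emph{logarithmic value} is the limit of the ordinary uniform values as $\beta$ increases to $1$ through the irrationals.

Our starting point is Ashkenazi-Golan, Karos, and Lehrer (2024), henceforth AKL. They study one decision maker whose payoff from an action falls linearly in its past frequency. They show that stationary strategies are optimal for the limit inferior of the average payoffs and for a patient discounted evaluation, but in general not for the limit superior. Our theorem supplies a long-run value for general payoffs, with states and an opponent. We also identify the symmetry behind their stationarity results, and show that it is necessary if stationarity is to survive changes in basic payoffs and externalities.

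Games with frequency-dependent payoffs were introduced by Brenner and Witt (2003), and Joosten, Brenner, and Witt (2003) derived folk theorems for them. Contou-Carr\`ere (2011) showed that the uniform value can fail even with one player. Attention then turned to the limit of the finite-horizon values, which Abdou and Pnevmatikos (2019) obtained for games with one state and separable linear payoffs. In a recent correction, Abdou and Pnevmatikos (2026) show that the discounted limit can be different. They also announce a working paper by Pnevmatikos on limit values and uniform optimality in that separable class. We know of no general existence theorem for a uniform value with frequency-dependent payoffs.

Such a theorem does not follow from the theory of stochastic games, because the frequencies make the state space infinite. With compact state or action spaces even the limit value may fail to exist (Vigeral, 2013; Ziliotto, 2016). Neyman (2013) studies uniform values when transitions become rare. In our model slow and fast transitions are present together, and their interplay creates the critical exponents.

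The proof builds on the algebraic method of Bewley and Kohlberg (1976) and on the counter strategy of Mertens and Neyman (1981). We replace the frequencies by a finite random sample of the past, as in reservoir sampling (Vitter, 1985). Ziliotto (2024) used a different unbiased finite approximation, for beliefs in absorbing games. Our counterexamples are built from the guessing game in the ``Purgatory'' of Hansen, Ibsen-Jensen, and Miltersen (2014).

Section \ref{sec:prelim} contains the model and two examples. In Section \ref{sec:sample} we introduce the sampled game and find its critical exponents. Section \ref{sec:value} proves the existence of the uniform and the logarithmic value, and Section \ref{sec:rational} shows that every rational exponent is an exception. Section \ref{sec:discount} treats discounting. In Section \ref{sec:stationary} we return to stationary strategies.

\section{Preliminaries}\label{sec:prelim}

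Let $S$ be a finite set of \emph{states}, and let $I$ and $J$ be the finite sets of \emph{actions} of Players 1 and 2. An \emph{outcome} is an element $a=(s,i,j)$ of $A=S\times I\times J$. We write $e_a\in\Delta(A)$ for the corresponding unit vector and $\|\cdot\|$ for the Euclidean norm. A \emph{game} is given by a transition law $\pi:A\to\Delta(S)$ and a continuous payoff function $g:A\times\Delta(A)\to[0,1]$. A \emph{memory} is a non-increasing sequence $(h_t)_{t\ge1}$ in $(0,1]$.

Play starts from some $s_1\in S$ and $\f_1\in\Delta(A)$. In period $t$ the players know the whole history and simultaneously choose $i_t$ and $j_t$, possibly at random. With $a_t=(s_t,i_t,j_t)$, Player 2 pays $g_t=g(a_t,\f_t)$ to Player 1. The next state is drawn from $\pi(\cdot\mid a_t)$, and the \emph{frequency} becomes
\[
\f_{t+1}=(1-h_t)\f_t+h_te_{a_t}.
\]
Thus $1/h_t$ measures the length of memory. We say that the memory has \emph{exponent} $\beta$ if $h_t=t^{-\beta+o(1)}$. The \emph{classical model} is $h_t=1/t$, where $\f_{t+1}$ is the empirical distribution of $a_1,\dots,a_t$. AKL consider this model with one state, one player, and $g(a,\f)=(1-\gamma\f(a))u(a)$.

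The \emph{average} and the \emph{logarithmic average} payoff are
\[
U^T=\frac1T\sum_{t=1}^Tg_t\qquad\text{and}\qquad L^T=\frac{\sum_{t=1}^Tg_t/t}{\sum_{t=1}^T1/t}.
\]

\begin{definition}
Player 1 \emph{guarantees} $v$ if for every $\eps>0$ there are a strategy of hers and a period $T_0$ such that, against every strategy of Player 2,
\[
\E\,U^T\ge v-\eps\ \text{ for all }T\ge T_0,\qquad\text{and}\qquad \E\liminf_{T\to\infty}U^T\ge v-\eps.
\]
Player 2 guarantees $v$ if he can ensure the reverse inequalities with $v+\eps$ and $\limsup$. If both guarantee $v$, then $v$ is the \emph{uniform value}. The \emph{logarithmic value} is defined in the same way with $L^T$ in place of $U^T$.
\end{definition}

A uniform value is the limit of the values of the $T$-period games. Summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{t=1}^T\frac{g_t}t=U^T+\sum_{t=1}^{T-1}\frac{U^t}{t+1}.
\end{equation}
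So $L^T$ is a weighted average of $U^1,\dots,U^T$ in which each fixed term has vanishing weight. Whatever a player guarantees for $U^T$, she therefore also guarantees for $L^T$.

\begin{example}\label{exa:one}
Take the problem of AKL with actions $a$ and $b$, where $\gamma=1$, $u(a)=1$, and $u(b)=0$. If the decision maker knows $T$, she can play $b$ until $T/e$ and $a$ afterwards. Her average payoff then tends to $\int_{1/e}^1(ex)^{-1}dx=1/e$. On the other hand, let $x_t=\f_t(a)$ and $\Phi(x)=x-x^2/2$. On every play,
\[
\frac{g_t}t=\frac{x_t(1-x_t)}t+\Phi'(x_t)(x_{t+1}-x_t)\le\frac1{4t}+\Phi(x_{t+1})-\Phi(x_t)+\frac1{2t^2}.
\]
Hence $L^T\le1/4+o(1)$, and she guarantees at most $1/4<1/e$. There is no uniform value. Alternating between $a$ and $b$ shows that the logarithmic value is $1/4$. \hfill$\square$
\end{example}

A shorter memory removes this effect of the horizon, but an opponent can create another one. The next example is informal and is made precise in Section \ref{sec:rational}.

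\begin{example}\label{exa:gate}
Player 1 is paid only in one room, of which she tires. To come back refreshed she must pass a gate that Player 2 guards. She can pass it in about $H$ periods, at a risk of about $1/H$ of being locked out forever. With memory $t^{-\beta}$ she needs one passage every $t^\beta$ periods, so her risk per period is of order $t^{-2\beta}$. For $\beta>1/2$ this is summable. For $\beta=1/2$ she runs a constant risk between $T$ and $2T$. She can afford this once, but not forever. \hfill$\square$
\end{example}

\section{Sampled memories and critical exponents}\label{sec:sample}

Fix $n\ge1$. A \emph{sample} is a vector $m\in A^n$, with empirical distribution $\bar m=\frac1n\sum_{l=1}^ne_{m_l}$. A player can run a sample alongside the game. In some period $t_0$ she draws its entries independently from $\f_{t_0}$. After each period $t\ge t_0$ she replaces each entry by $a_t$, independently and with probability $h_t$. Let $m^t$ be the sample in period $t$, let $\hat g_t=g(a_t,\bar m^t)$, and put
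\[
\eps_n=2n^{-1/2}+\max\big\{|g(a,\f)-g(a,\psi)|:\ a\in A,\ \|\f-\psi\|\le n^{-1/4}\big\}.
\]
Then $\eps_n\to0$. We only use $n$ with $\eps_n\le1/2$. The sample tracks the frequency even if it is used to choose actions.

\begin{lemma}\label{lem:sample}
Let the actions depend in any way on the history and on the past and current samples. Then $\E|\hat g_t-g_t|\le\eps_n$ for all $t\ge t_0$, conditionally on the history at the start of period $t_0$.
\end{lemma}

\begin{proof}
Let $D_t=\bar m^t-\f_t$. Given everything up to and including $a_t$, the vector $D_{t+1}$ has mean $(1-h_t)D_t$. Its total variance is $n^{-2}h_t(1-h_t)\sum_l\|e_{a_t}-e_{m^t_l}\|^2\le2h_t/n$. Thus
\[
\E\|D_{t+1}\|^2\le(1-h_t)\E\|D_t\|^2+2h_t/n.
\]
As $\E\|D_{t_0}\|^2\le1/n$, induction gives $\E\|D_t\|^2\le2/n$. So $\|D_t\|>n^{-1/4}$ has probability at most $2n^{-1/2}$.
\end{proof}

The \emph{sampled game} is the finite stochastic game with states $z=(s,m)$, payoff $g(a,\bar m)$, and a constant replacement probability $h\in(0,1)$. Let $w(\rho,h;z)$ be its value for the discount rate $\rho\in(0,1)$. By Shapley (1953), $w(\rho,h;\cdot)$ is the unique fixed point of a contraction:
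\begin{equation}\label{eq:shapley}
w(\rho,h;z)=\val_{i,j}\Big[\rho\,g(a,\bar m)+(1-\rho)\,\E_h\big(w(\rho,h;z')\mid z,a\big)\Big].
\end{equation}
Here $a=(s,i,j)$, $z'$ is the next state, and $\val$ is the value of a matrix game. The transition probabilities are polynomials in $h$. Hence $w$ is continuous in $(\rho,h)$, and it is semi-algebraic by the Tarski--Seidenberg theorem. We use two standard facts about a semi-algebraic function $f$ on $(0,1)^2$ (Bochnak, Coste, and Roy, 1998, Chapter 2; van den Dries, 1998, Chapter 3).
\begin{enumerate}
\item[(S1)] Some non-zero polynomial vanishes on the graph of $f$.
\item[(S2)] There is $K_0$ such that, for each $x$, the interval $(0,1)$ can be partitioned into at most $K_0$ intervals, possibly degenerate, on each of which $f(x,\cdot)$ is monotone.
\end{enumerate}

\begin{lemma}\label{lem:forget}
For all $s,m,m'$ it holds that $|w(\rho,h;s,m)-w(\rho,h;s,m')|\le n\rho/h$.
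\end{lemma}

\begin{proof}
Let $D$ be the largest such difference when $m$ and $m'$ differ in one entry. Update both samples with the same coins. With probability $h$ they become equal, and otherwise they still differ in one entry. So the two matrices in (\ref{eq:shapley}) differ entrywise by at most $\rho+(1-h)D$. Thus $D\le\rho/h$.
\end{proof}

When $\rho$ and $h$ vanish together, the limit of $w$ depends on $\ln h/\ln\rho$. The next lemma shows that it can change only at finitely many rational values of this ratio.

\begin{lemma}\label{lem:sector}
There are rationals $0=\beta_0<\dots<\beta_r=1$, functions $w_1,\dots,w_r:S\to[0,1]$, and constants $C,\kappa>0$ such that
\begin{equation}\label{eq:sector}
|w(\rho,h;s,m)-w_k(s)|\le C\max\Big(\frac{\rho^{\beta_k}}h,\frac h{\rho^{\beta_{k-1}}}\Big)^\kappa
\quad\text{whenever }\rho^{\beta_k}<h<\rho^{\beta_{k-1}}.
\end{equation}
Moreover, for all $k$ and $s$,
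\begin{equation}\label{eq:harmonic}
w_k(s)=\val_{i,j}\sum_{s'\in S}\pi(s'\mid s,i,j)\,w_k(s').
\end{equation}
\end{lemma}

\begin{proof}
Apply (S1) for each $z$ and multiply the resulting polynomials. We obtain a non-empty finite set $E$ of pairs of integers and non-zero polynomials $P_{bc}$ in one variable such that
\begin{equation}\label{eq:poly}
\sum_{(b,c)\in E}\rho^bh^cP_{bc}\big(w(\rho,h;z)\big)=0\qquad\text{for all }\rho,h,z.
\end{equation}
Let $\beta_1,\dots,\beta_{r-1}$ be the points of $(0,1)$ at which two of the affine functions $\beta\mapsto b+c\beta$, $(b,c)\in E$, meet. These points are rational. Fix $k$. On $(\beta_{k-1},\beta_k)$ one of these functions, with index $(b^*,c^*)$, lies strictly below all the others.

Put $\xi=\rho^{\beta_k}/h$, $\zeta=h/\rho^{\beta_{k-1}}$, and $\mu=\max(\xi,\zeta)$. The map $(\rho,h)\mapsto(\xi,\zeta)$ is a homeomorphism from the region in (\ref{eq:sector}) onto $(0,1)^2$. With $d=\beta_k-\beta_{k-1}$,
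\[
\rho^bh^c=\xi^{(b+c\beta_{k-1})/d}\,\zeta^{(b+c\beta_k)/d}.
\]
Divide (\ref{eq:poly}) by $\rho^{b^*}h^{c^*}$. Every other monomial becomes a product of non-negative powers of $\xi$ and $\zeta$, not both zero. As $w\in[0,1]$, it follows that $|P_{b^*c^*}(w)|\le C'\mu^{\kappa'}$ for some $C',\kappa'>0$. Hence $w$ lies within $C\mu^\kappa$ of one of the finitely many roots of $P_{b^*c^*}$ in $[0,1]$, for some $C,\kappa>0$. The set $\{\mu<\mu_0\}$ is connected and $w(\cdot,\cdot\,;z)$ is continuous. So, for small $\mu_0$, the root is the same throughout this set. Call it $w_k(z)$. After enlarging $C$ the bound also holds for $\mu\ge\mu_0$.

Finally, let $\rho\to0$ with $h=\rho^\beta$ and $\beta_{k-1}<\beta<\beta_k$. Then $\rho/h\to0$, so $w_k(s,m)$ does not depend on $m$ by Lemma \ref{lem:forget}. Passing to the limit in (\ref{eq:shapley}) gives (\ref{eq:harmonic}).
\end{proof}

All these objects depend on $n$. We define $v^n_\beta=w_k$ for $\beta\in(\beta_{k-1},\beta_k]$.

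\section{Both players can guarantee $v_\beta$}\label{sec:value}

We treat two cases at once, using weights $\theta_t$ and their sums $\tau_t=\theta_1+\dots+\theta_t$.
\begin{enumerate}
\item[(U)] The memory has an irrational exponent $\beta\in(0,1)$, and $\theta_t=1$.
\item[(L)] The memory is $h_t=t^{-\beta}$ with $\beta\in(0,1]$ rational, and $\theta_t=1/t$.
\end{enumerate}
Fix $n$ and write $v=v^n_\beta$. We first show what Player 1 can achieve within one block of periods, and then combine the blocks.

\subsection{Playing a single block}

Player 1 will use a discount rate $x\theta_t$ in period $t$, where she adapts $x$ to her past payoffs. She needs the freedom to let $x$ differ from $1/\tau_t$ by a small power of $\tau_t$. In case (U) she has this freedom because $\beta$ is not one of the $\beta_k$. In case (L) she has it because $x\theta_t$ stays on one side of the curve $h=\rho^\beta$.

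\begin{lemma}\label{lem:rates}
There is $\eta\in(0,1/6)$ such that, for all large $t$, all $x\in[\tau_t^{-1-3\eta},\tau_t^{-1+3\eta}]$, and all $s,m$,
\[
|w(x\theta_t,h_t;s,m)-v(s)|\le\tau_t^{-6\eta}.
\]
\end{lemma}

\begin{proof}
Let $\beta_{k-1}<\beta\le\beta_k$ and $\rho=x\theta_t$. It suffices to find $d>0$ such that, for every small $\eta$, both ratios in (\ref{eq:sector}) are at most $\tau_t^{-d}$ when $t$ is large. We can then take $6\eta<\kappa d$.

In case (U) we have $\tau_t=t$, and $d=\frac12\min(\beta_k-\beta,\beta-\beta_{k-1})$ is positive. Both ratios are at most $t^{-2d+3\eta+o(1)}$, which suffices if $3\eta<d$.

In case (L) take $d=\beta/2$. The first ratio is $x^{\beta_k}t^{\beta-\beta_k}\le x^\beta\le\tau_t^{-d}$. The second is $x^{-\beta_{k-1}}t^{\beta_{k-1}-\beta}\le\tau_t^2\,t^{\beta_{k-1}-\beta}$. As $\tau_t\sim\ln t$, this is below $\tau_t^{-d}$ for large $t$.
\end{proof}

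Fix such an $\eta$. The \emph{block after $T$} is $B=\{T+1,\dots,T'\}$, where $T'$ is the first period with $\tau_{T'}-\tau_T\ge\tau_T^{1-3\eta}$. With $N=\tau_T$, its weight $c=\sum_{t\in B}\theta_t$ satisfies $N^{1-3\eta}\le c\le2N^{1-3\eta}$.

\begin{lemma}\label{lem:block}
Let $\eps>0$ and let $T$ be sufficiently large. For every history up to the start of period $T+1$ and every $x\in[N^{-1-2\eta},N^{-1+2\eta}]$, Player 1 can play in $B$ so that, whatever Player 2 does,
\begin{equation}\label{eq:block}
\E\Big[x\sum_{t\in B}\theta_t\big(g_t-v(s_{T+1})+\eps_n+\eps\big)+v(s_{T'+1})-v(s_{T+1})\Big]\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=s_{T+1}$, $\rho_t=x\theta_t$, and $W_t=w(\rho_t,h_t;\cdot)$. For $T<t\le T'+1$ we have $N\le\tau_t\le2N$. So Lemma \ref{lem:rates} applies and gives $\|W_t-v\|_\infty\le N^{-6\eta}$.

In case (U), $W_t=w(x,h_t;\cdot)$. In case (L), $W_t=w(xh_t^{1/\beta},h_t;\cdot)$. In both cases $W_t(z)=f_z(x,h_t)$ for a semi-algebraic function $f_z$, and $h_t$ is monotone. By (S2), the sequence $t\mapsto W_t(z)$ consists of a bounded number of monotone pieces. Hence
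\[
\sum_{t\in B}\|W_{t+1}-W_t\|_\infty\le KN^{-6\eta},
\]
where $K$ does not depend on $T$ or $x$. Put $\omega=(K+2)N^{-6\eta}$.

Player 1 draws a fresh sample in period $T+1$. In each period $t\in B$ she plays an optimal mixed action in the matrix game (\ref{eq:shapley}) at $(\rho_t,h_t)$ and $z_t=(s_t,m^t)$. Then
\begin{equation}\label{eq:step}
\E\big[\rho_t\big(\hat g_t-W_t(z_{t+1})\big)+W_t(z_{t+1})-W_t(z_t)\big]\ge0.
\end{equation}
In particular, $\E W_t(z_{t+1})\ge\E W_t(z_t)-\rho_t$. Summing from the start of the block yields $\E W_t(z_{t+1})\ge v(s)-xc-\omega$ for every $t\in B$. Moreover,
\[
\sum_{t\in B}\big(W_t(z_{t+1})-W_t(z_t)\big)\le v(s_{T'+1})-v(s)+\omega.
\]
Summing (\ref{eq:step}) over $B$ and inserting these two bounds, we find
\[
\E\Big[x\sum_{t\in B}\theta_t\big(\hat g_t-v(s)\big)+v(s_{T'+1})-v(s)\Big]\ge-\omega-xc(xc+\omega).
\]
Since $N^{-5\eta}\le xc\le2N^{-\eta}$, the right-hand side is at least $-\eps xc$ for large $T$. By Lemma \ref{lem:sample}, replacing $\hat g_t$ by $g_t$ costs at most $\eps_nxc$.
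\end{proof}

\subsection{Combining the blocks}

As in Mertens and Neyman (1981), Player 1 keeps count of her surplus over the value, and lowers her discount rate when the surplus grows. We add a threshold that rises over time. It keeps the rate within the range of Lemma \ref{lem:block}.

\begin{proposition}\label{pro:guarantee}
Player 1 guarantees $v(s_1)-\eps_n$ and Player 2 guarantees $v(s_1)+\eps_n$. This refers to $U^T$ in case (U) and to $L^T$ in case (L).
\end{proposition}

\begin{proof}
By symmetry it suffices to consider Player 1. Let $0<\eps\le1/4$ and $\delta=\eps_n+2\eps\le1$. Choose $T_1$ large, and let $B_k=\{T_k+1,\dots,T_{k+1}\}$ be the block after $T_k$. Write $N_k=\tau_{T_k}$, $c_k=N_{k+1}-N_k$, and $X_k=v(s_{T_k+1})$. Define
\[
M_k=N_k^{1-2\eta},\qquad R_k(y)=\max(y,M_k)^{-1-\eta},\qquad\Psi_k(y)=\int_y^\infty R_k(y')\,dy',
\]
and define the counter by $y_1=0$ and
\[
y_{k+1}=y_k+\sum_{t\in B_k}\theta_t(g_t-X_k+\delta).
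\]
Then $|y_{k+1}-y_k|\le2c_k$ and $|y_k|\le2N_k$. So $x_k=R_k(y_k)$ lies in $[N_k^{-1-2\eta},N_k^{-1+2\eta}]$.

Up to period $T_1$, Player 1 plays optimally in the matrix games (\ref{eq:harmonic}). This gives $\E X_1\ge v(s_1)$. In block $B_k$ she follows Lemma \ref{lem:block} with $x=x_k$. Fix any strategy of Player 2.

The function $\ln R_k$ is Lipschitz with constant $2/M_k$, and $c_k/M_k\le2N_k^{-\eta}$. For large $T_1$ we therefore have $|R_k(y)-x_k|\le\eps x_k/2$ whenever $|y-y_k|\le2c_k$. Since $\Psi_{k+1}\le\Psi_k$, this implies
\[
\Psi_k(y_k)-\Psi_{k+1}(y_{k+1})\ge x_k(y_{k+1}-y_k)-\eps x_kc_k=x_k\sum_{t\in B_k}\theta_t(g_t-X_k+\eps_n+\eps).
\]
By (\ref{eq:block}), the sequence $Y_k=X_k-\Psi_k(y_k)$ is a submartingale. It satisfies $Y_k\le X_k\le1$. For large $T_1$ we also have $\Psi_1(0)=(1+1/\eta)M_1^{-\eta}\le\eps$. Hence $\E Y_k\ge v(s_1)-\eps$ for all $k$, and $Y_k$ converges almost surely to a finite limit $Y_\infty$ with $\E Y_\infty\ge v(s_1)-\eps$.

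For every real $y$ we have $\Psi_k(y)\ge-yM_k^{-1-\eta}$. As $\Psi_k(y_k)\le1-Y_k$ and $M_k^{1+\eta}\le N_k^{1-\eta}$, we obtain $y_k\ge-N_k^{1-\eta}(1-Y_k)$. The definition of the counter and $X_l\ge Y_l$ now give
\[
\frac1{N_k}\sum_{t\le T_k}\theta_tg_t\ \ge\ \frac1{N_k}\sum_{l<k}c_l(Y_l-\delta)-N_k^{-\eta}(1-Y_k).
\]
Recall that $\sum_{l<k}c_l=N_k-N_1$. So the right-hand side converges almost surely to $Y_\infty-\delta$. Its expectation is at least $v(s_1)-\eps-\delta-o(1)$, where the error does not depend on Player 2's strategy. Since $c_k/N_k\to0$, both lower bounds extend to the periods between $T_k$ and $T_{k+1}$. Finally, $\eps+\delta=\eps_n+3\eps$, and $\eps$ was arbitrary.
\end{proof}

Letting the sample grow gives our main existence result.

\begin{theorem}\label{thm:main}
For every game there are functions $v_\beta:S\to[0,1]$, $\beta\in(0,1]$, such that the following hold for all $s_1$ and $\f_1$.
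\begin{enumerate}
\item[(a)] If the memory has an irrational exponent $\beta\in(0,1)$, then the uniform value exists and equals $v_\beta(s_1)$.
\item[(b)] If $h_t=t^{-\beta}$ with $\beta\in(0,1]$, then the logarithmic value exists and equals $v_\beta(s_1)$.
\item[(c)] The map $\beta\mapsto v_\beta$ is left-continuous, has right limits on $[0,1)$, and is continuous at every irrational $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h_t=t^{-\beta}$ with $\beta\in(0,1]$. For $L^T$, Player 1 guarantees $v^n_\beta(s_1)-\eps_n$ and Player 2 guarantees $v^n_\beta(s_1)+\eps_n$. This is Proposition \ref{pro:guarantee}, combined with (\ref{eq:abel}) if $\beta$ is irrational. Player 1 cannot guarantee more than Player 2 does, so $\|v^n_\beta-v^{n'}_\beta\|_\infty\le\eps_n+\eps_{n'}$ for all $n,n'$. Thus $v^n_\beta$ converges to a limit $v_\beta$, and
\begin{equation}\label{eq:uniform}
\|v^n_\beta-v_\beta\|_\infty\le\eps_n\qquad\text{for all }\beta\in(0,1].
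\end{equation}
Letting $n\to\infty$ in the guarantees proves (a) and (b). Each map $\beta\mapsto v^n_\beta$ is a left-continuous step function with finitely many jumps, all at rationals. So (c) follows from (\ref{eq:uniform}).
\end{proof}

For the classical model the theorem has the following consequences. The last one concerns a player who discounts hyperbolically.

\begin{corollary}
In the classical model every game has the logarithmic value $v_1(s_1)$. It is the limit of the uniform values for the memories $t^{-\beta}$ as $\beta\uparrow1$ through the irrationals. It is also the limit, as $\alpha\downarrow0$, of the values of the games in which period $t$ has weight proportional to $t^{-1-\alpha}$.
\end{corollary}

\begin{proof}
Only the last claim needs an argument. With $\tau_T=\sum_{t\le T}1/t$ we have
\[
\sum_{t\ge1}t^{-1-\alpha}g_t=\sum_{T\ge1}\big(T^{-\alpha}-(T+1)^{-\alpha}\big)\tau_TL^T.
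\]
After normalization this is an average of the $L^T$, and the weight of each fixed $T$ vanishes as $\alpha\downarrow0$.
\end{proof}

\section{Rational exponents do not ensure a uniform value}\label{sec:rational}

We now show that no rational exponent can be added to Theorem \ref{thm:main}(a). The idea is to replace the gate of Example \ref{exa:gate} by a row of gates, chosen so that the risk per period at the given exponent is of order $1/t$.

Let $\beta=p/q$ with integers $1\le p<q$. The game $\Gamma_{p,q}$ has states $\mathsf O$ (outside), $\mathsf R$ (the room), and $\mathsf G_p,\dots,\mathsf G_q$. It starts in $\mathsf O$, and $\mathsf G_q$ is absorbing. In $\mathsf O$, Player 1 either stays or moves to $\mathsf G_p$. In $\mathsf R$, she either stays or moves to $\mathsf O$. In $\mathsf G_l$ with $l<q$, both players choose a number in $\{0,\dots,l\}$, and the next state is\footnote{The action sets can be made equal across states by duplicating actions.}
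\[
\mathsf G_l\ \text{ if }i<j,\qquad\mathsf R\ \text{ if }i=j,\qquad\mathsf G_{l+1}\ \text{ if }i>j.
\]
The payoff is $1-\f(\mathsf R)$ in state $\mathsf R$ and $0$ elsewhere, where $\f(\mathsf R)$ is the total frequency of the outcomes with state $\mathsf R$. This is the linear fatigue of AKL. Note that each period $t$ spent in $\mathsf R$ multiplies $1-\f(\mathsf R)$ by $1-h_t$.

\begin{lemma}\label{lem:lower}
There is $c>0$ with the following property. If $h_t=t^{-\alpha}$ with $\beta\le\alpha<1$, then the value of the $T$-period game is at least $c$ for all large $T$.
\end{lemma}

\begin{proof}
Let $H=\lceil T^\alpha\rceil$ and $y=H^{-1/p}$, with $T$ so large that $y\le1/2$. For $T/2\le t\le T$ we have $1/H\le h_t\le4/H$. Player 1 waits in $\mathsf O$ until period $\lceil T/2\rceil$ and then repeats the following round. She spends $H$ periods in $\mathsf O$, goes through the gates, and spends $H$ periods in $\mathsf R$. At each gate she chooses $i$ with probability proportional to $y^i$.

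In $\mathsf G_l$, against any $j$, the event $i=j$ has probability at least $y^l/2$. The event $i>j$ is at most $2y$ times as likely. So a round reaches $\mathsf G_l$ with probability at most $(2y)^{l-p}$. For $l<q$ it spends an expected number of at most $(2y)^{l-p}\cdot2y^{-l}=2^{l-p+1}H$ periods there. Put $K=2^{q-p+2}$. The expected duration of a round, until completion or absorption, is at most $KH$. Since $H^{q/p}\ge T$, a round is absorbed with probability at most $(2y)^{q-p}\le KH/T$.

Consider the first $\lfloor T/(12KH)\rfloor$ rounds. One of them is absorbed with probability at most $1/12$. By Markov's inequality, they last more than $T/3$ periods with probability at most $1/4$. So with probability at least $1/2$ all are completed by period $T$. In that event, each round enters $\mathsf R$ with $\f(\mathsf R)\le(1-1/H)^H\le1/2$. It then earns at least $\frac12H(1-4/H)^H\ge H/200$, for large $H$. As $T/H\to\infty$, the claim holds with $c=1/(10^4K)$.
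\end{proof}

\begin{lemma}\label{lem:upper}
Let $h_t=t^{-\alpha}$ with $0<\alpha\le\beta$, and let $0<\eps<1$. Player 2 has a strategy such that $\limsup_T\E\,U^T\le2^{q-p+2}\eps$ against every strategy of Player 1.
\end{lemma}

\begin{proof}
Let $T$ be a power of $2$ and put $y=\eps T^{-1/q}$. In periods $T+1,\dots,2T$, Player 2 chooses $j$ in $\mathsf G_l$ with probability proportional to $y^{l-j}$. Let $F_l$ be the expected number of moves into $\mathsf G_l$ from another state during these periods. Let $P_l$ be the expected number of moves from $\mathsf G_l$ to $\mathsf R$.

If $i=0$, the event $j=i$ has probability at most $y^l$. If $i\ge1$, it is at most $1/y$ times as likely as the event $j<i$. Hence $P_l\le y^lT+F_{l+1}/y$. Arrivals at $\mathsf G_l$ exceed departures by at most one, so
\[
F_l\le P_l+F_{l+1}+1\le y^lT+1+2F_{l+1}/y\qquad(p\le l<q).
\]
Iterating gives, with $K=2^{q-p}$,
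\[
F_p\le K\big(y^pT+y^{p-q}(y+F_q)\big).
\]
The expected number of visits to $\mathsf R$ that meet these periods is at most $F_p+1$. Each visit earns at most $1/h_{2T}\le2T^\beta$ within them. So the expected average payoff over periods $T+1,\dots,2T$ is at most
\[
2T^{\beta-1}(F_p+1)\le2K\eps^p+2K\eps^{p-q}(y+F_q)+2T^{\beta-1}.
\]
Here $F_q$ is the probability of absorption in these periods. Its sum over all powers $T$ of $2$ is at most $1$, so it tends to $0$. The expected averages over the dyadic blocks thus have limit superior at most $2K\eps$. It follows that $\limsup_T\E\,U^T\le4K\eps$.
\end{proof}

\begin{theorem}\label{thm:iff}
Let $h_t=t^{-\beta}$ with $\beta\in(0,1]$. Every game has a uniform value if and only if $\beta$ is irrational.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}(a), and Example \ref{exa:one} settles $\beta=1$. For $\beta=p/q<1$ consider $\Gamma_{p,q}$. A uniform value would be at least $c$ by Lemma \ref{lem:lower}. By Lemma \ref{lem:upper}, Player 1 cannot guarantee any positive amount.
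\end{proof}

The two lemmas and Theorem \ref{thm:main} also show that in $\Gamma_{p,q}$
\begin{equation}\label{eq:jump}
v_\alpha(\mathsf O)=0\ \text{ for }\alpha\le p/q,\qquad v_\alpha(\mathsf O)\ge c\ \text{ for }\alpha>p/q.
\end{equation}
So the value can jump at any rational exponent in $(0,1)$.

\section{Discounting}\label{sec:discount}

AKL also discount both the past and the future. Up to a normalization of the early periods, this amounts to a constant memory $h_t=h$ and the evaluation $\sum_t\rho(1-\rho)^{t-1}g_t$. Let $V(\rho,h)$ be the value of this game, starting from $s_1$ and $\f_1$. AKL let $\rho$ vanish much faster than $h$. We show that the limit exists in every game, both in that regime and at all irrational relative speeds.

\begin{theorem}\label{thm:discount}
If $\rho\to0$ and $\ln h/\ln\rho$ tends to an irrational $\beta\in(0,1)$, then $V(\rho,h)\to v_\beta(s_1)$. Moreover,
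\[
\lim_{h\to0}\lim_{\rho\to0}V(\rho,h)=\lim_{\beta\downarrow0}v_\beta(s_1).
\]
\end{theorem}

\begin{proof}
Either player can draw a sample from $\f_1$ and play optimally in the sampled game. By Lemmas \ref{lem:sample} and \ref{lem:forget}, for every $n$ and $m$,
\[
|V(\rho,h)-w(\rho,h;s_1,m)|\le\eps_n+n\rho/h.
\]
The first claim follows from (\ref{eq:sector}) and (\ref{eq:uniform}) by letting $n\to\infty$.

For fixed $h$, the bounded function $w(\cdot,h;s_1,m)$ is monotone near $0$ by (S2), so it converges as $\rho\to0$. As $\eps_n$ is arbitrarily small, $V(\rho,h)$ converges too. By (\ref{eq:sector}) with $k=1$, its limit is within $\eps_n+Ch^\kappa$ of $w_1(s_1)$. By (\ref{eq:uniform}), $w_1(s_1)$ is within $\eps_n$ of $\lim_{\beta\downarrow0}v_\beta(s_1)$. Let $h\to0$ and then $n\to\infty$.
\end{proof}

In $\Gamma_{1,2}$ the iterated limit is $0$ by (\ref{eq:jump}), while the classical model has a positive logarithmic value. So the agreement that AKL find between long-run and patient discounted evaluations does not extend to games.

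\section{Stationary strategies and potentials}\label{sec:stationary}

We return to one decision maker and one state, so that $A$ is her set of actions. Payoffs may now take any real values, since they can be rescaled. A play is \emph{stationary} if its empirical frequencies converge. In the classical model, the best stationary plays earn
\[
V^*=\max_{\f\in\Delta(A)}F(\f),\qquad\text{where }F(\f)=\sum_{a\in A}\f(a)g(a,\f).
\]
Let $\underline V$ be the supremum of $\liminf_TU^T$ over all plays of the classical model. By (\ref{eq:abel}), $V^*\le\underline V\le v_1$.

We say that $g$ \emph{has a potential} if there is a continuously differentiable $\Phi$ on $\Delta(A)$ such that
\[
g(a,\f)-g(b,\f)=\langle\nabla\Phi(\f),e_a-e_b\rangle\qquad\text{for all }a,b,\f.
\]
This is the symmetry of externalities known from population games (Sandholm, 2001). It always holds with two actions. It also holds whenever each action is affected only by its own frequency, as in AKL, whose proofs use a quadratic function in the role of $\Phi$.

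\begin{proposition}\label{pro:potential}
If $g$ has a potential, then $\underline V=V^*$ and $v_\beta=V^*$ for all $\beta\in(0,1]$.
\end{proposition}

\begin{proof}
Let $h_t=t^{-\beta}$. We have $g(a,\f)=F(\f)+\langle\nabla\Phi(\f),e_a-\f\rangle$. So, uniformly over all plays,
\[
\frac{g_t-F(\f_t)}t=t^{\beta-1}\big(\Phi(\f_{t+1})-\Phi(\f_t)\big)+o(1/t).
\]
As $t^{\beta-1}$ is non-increasing, the first term on the right has bounded partial sums. Thus $L^T\le V^*+o(1)$. Conversely, let the actions be drawn independently from a maximizer $\f^*$ of $F$. Then $\E\|\f_{t+1}-\f^*\|^2\le(1-h_t)\E\|\f_t-\f^*\|^2+h_t^2$. So $\f_t\to\f^*$ in mean square, and $\E g_t\to V^*$. Hence $v_\beta=V^*$, and $V^*\le\underline V\le v_1$ gives the rest.
\end{proof}

Together with Theorem \ref{thm:discount}, this extends the two stationarity results of AKL. For the converse, we add a basic payoff $u(a)$ and an externality $f(\f)$ that does not depend on the current action. As in optimal periodic control (Bittanti, Fronza, and Guardabassi, 1973), a small cycle then beats every steady state. Here the cycle runs in logarithmic time.

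\begin{theorem}\label{thm:stationary}
Let $g$ be continuously differentiable in $\f$. The following are equivalent.
\begin{enumerate}
\item[(a)] The function $g$ has a potential.
\item[(b)] For all $u\in\R^A$ and all continuous $f:\Delta(A)\to\R$, the payoff $g(a,\f)+u(a)+f(\f)$ satisfies $v_1=V^*$.
\item[(c)] For all such $u$ and $f$, this payoff satisfies $\underline V=V^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Adding $u$ and $f$ preserves the existence of a potential, so (a) implies (b) by Proposition \ref{pro:potential}. Clearly (b) implies (c).

Suppose that (a) fails. By the Poincar\'e lemma, the form $\omega=\sum_ag(a,\f)\,d\f(a)$ is not closed on $\Delta(A)$. So there are an interior point $\f^*$ and tangent vectors $\xi,\zeta$ with $b=d\omega_{\f^*}(\xi,\zeta)>0$. After scaling, $|\xi(a)|+|\zeta(a)|\le\f^*(a)/2$ for all $a$. Choose
\[
u(a)=-g(a,\f^*),\qquad f(\f)=-\sum_a\f(a)\big(g(a,\f)+u(a)\big).
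\]
For the new payoff $F$ vanishes identically, so $V^*=0$. For $0<r\le1$ define
\[
\psi(\sigma)=\f^*+r\big(\xi\cos(\sigma/r)+\zeta\sin(\sigma/r)\big).
\]
Then $\psi$ and $\psi+\psi'$ take values in $\Delta(A)$. Draw the actions independently, with law $(\psi+\psi')(\ln t)$ in period $t$. This law is the derivative of $t\mapsto t\psi(\ln t)$. By the strong law of large numbers, almost surely $\f_t-\psi(\ln t)\to0$ and
\[
U^T-\frac1T\int_1^TG(\ln t)\,dt\to0,\qquad\text{where }G=\sum_a\psi'(a)\big(g(a,\psi)-g(a,\f^*)\big).
\]
The function $G$ has period $2\pi r$ and is $O(r)$. By Stokes' theorem, its integral over one period is $\pi r^2b+o(r^2)$. So its mean is $\bar G=rb/2+o(r)$, and $G-\bar G$ has a periodic primitive that is $O(r^2)$. Integration by parts gives $\liminf_TU^T\ge\bar G-O(r^2)$. This is positive for small $r$, so $\underline V>V^*$ and (c) fails.
\end{proof}

\section{Summary}

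We have studied zero-sum stochastic games whose payoffs depend on the frequencies of past outcomes. With a memory of length $t^\beta$, all of them have a uniform value exactly when $\beta$ is irrational. All of them have a logarithmic value for every $\beta\in(0,1]$, and in particular in the classical model. For a single decision maker, stationary strategies attain this value for all basic payoffs and externalities exactly when the payoffs have a potential. Non-zero-sum games, and games in which the transitions also depend on the frequencies, are not covered by our results.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abdou, J. M., and N. Pnevmatikos (2019). Asymptotic value in frequency-dependent games with separable payoffs: a differential approach. \emph{Dynamic Games and Applications} 9, 295--313.
\item Abdou, J. M., and N. Pnevmatikos (2026). Correction to: Asymptotic value in frequency-dependent games with separable payoffs: a differential approach. arXiv:2612.44963.
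\item Ashkenazi-Golan, G., D. Karos, and E. Lehrer (2024). A taste for variety. arXiv:2405.00561.
\item Bewley, T., and E. Kohlberg (1976). The asymptotic theory of stochastic games. \emph{Mathematics of Operations Research} 1, 197--208.
\item Bittanti, S., G. Fronza, and G. Guardabassi (1973). Periodic control: a frequency domain approach. \emph{IEEE Transactions on Automatic Control} 18, 33--38.
\item Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.
\item Brenner, T., and U. Witt (2003). Melioration learning in games with constant and frequency-dependent pay-offs. \emph{Journal of Economic Behavior and Organization} 50, 429--448.
\item Contou-Carr\`ere, P. (2011). \emph{Contributions \`a la th\'eorie des jeux r\'ep\'et\'es}. PhD thesis, Universit\'e Paris 1.
\item van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
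\item Hansen, K. A., R. Ibsen-Jensen, and P. B. Miltersen (2014). The complexity of solving reachability games using value and strategy iteration. \emph{Theory of Computing Systems} 55, 380--403.
\item Joosten, R., T. Brenner, and U. Witt (2003). Games with frequency-dependent stage payoffs. \emph{International Journal of Game Theory} 31, 609--620.
\item Mertens, J.-F., and A. Neyman (1981). Stochastic games. \emph{International Journal of Game Theory} 10, 53--66.
\item Neyman, A. (2013). Stochastic games with short-stage duration. \emph{Dynamic Games and Applications} 3, 236--278.
\item Sandholm, W. H. (2001). Potential games with continuous player sets. \emph{Journal of Economic Theory} 97, 81--108.
\item Shapley, L. S. (1953). Stochastic games. \emph{Proceedings of the National Academy of Sciences} 39, 1095--1100.
\item Vigeral, G. (2013). A zero-sum stochastic game with compact action sets and no asymptotic value. \emph{Dynamic Games and Applications} 3, 172--186.
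\item Vitter, J. S. (1985). Random sampling with a reservoir. \emph{ACM Transactions on Mathematical Software} 11, 37--57.
\item Ziliotto, B. (2016). Zero-sum repeated games: counterexamples to the existence of the asymptotic value and the conjecture $\operatorname{maxmin}=\lim v_n$. \emph{Annals of Probability} 44, 1107--1133.
\item Ziliotto, B. (2024). Mertens conjectures in absorbing games with incomplete information. \emph{Annals of Applied Probability} 34; arXiv:2106.09405.
\end{list}

\end{document}
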